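\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\tF{\tilde{F}}
\def\W{\tilde{S}_n}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A telescoping proof of the affine Garsia-Little formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Shimozono~\cite{LSh} proved a transition identity for affine
Stanley symmetric functions by means of a bumping algorithm. We prove
it directly from the definitions, by summing a crossing number over
factorizations which need not be reduced.
\end{abstract}
\maketitle

\section{Introduction}

Stanley's symmetric functions $F_w$~\cite{Sta} satisfy linear
relations, indexed by a permutation $v$ and a position $r$, which
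equate two sums over Bruhat covers of $v$. These relations go back to
the transition formula of Lascoux and Sch\"utzenberger~\cite{LS}, and
Little~\cite{Lit} proved them bijectively in response to a question of
Garsia. Lam~\cite{Lam} attached a function $\tF_w$ to each affine
permutation $w$, and Lam and Shimozono~\cite{LSh} established the
corresponding \emph{affine Garsia-Little formula}
\[
\sum_{\substack{u=vt_{r,s},\ s<r\\ \ell(u)=\ell(v)+1}}\tF_u
=\sum_{\substack{w=vt_{r,s},\ s>r\\ \ell(w)=\ell(v)+1}}\tF_w .
\]
Marberg and Zhang~\cite{MZ} later built on it to obtain a transition
formula for affine involutions.

The proof in~\cite{LSh} constructs an algorithm on marked words,
follows an invariant through its steps, and extends it to cyclically
decreasing factorizations. It depends on a unique deletion lemma for
non-reduced words~\cite[Lemma 21]{LSh}, which is derived from the
exchange, deletion and lifting properties of Coxeter groups. The
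formula also follows from the affine insertion of Lam, Lapointe, Morse
and Shimozono~\cite{LLMS}, and the signed sum over covers appears as a
Dunkl element in Lee's description of the cohomology of the affine
flag variety~\cite{Lee}. The shortest earlier proof known to us is
implicit in Lam's work~\cite{Lam2}. It makes a computation for one
cyclically decreasing factor, and passes to several factors using the
nilHecke ring of Kostant and Kumar~\cite{KK}; see
Remark~\ref{r:nilHecke}.

Our purpose is to show that the passage from one factor to several
needs neither an algorithm nor an algebra. We stop requiring
factorizations to be reduced, and weight each one by the signed number
of times that the wires $r$ and $s$ cross. The unwanted factorizations
then have weight zero, and the formula follows by changing the order
of summation. The only fact about Bruhat order that we use is that
undoing an inversion lowers the length, and its short proof is
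included. The one-factor computation (Lemma~\ref{l:one}) is not new in
substance, as versions of it occur in \cite[Lemma 12]{LSh} and
in~\cite{Lam2}, but we prove it here too. No result is quoted from the
literature in the proofs.

Section~\ref{s:formula} contains the proof of the formula. In
Section~\ref{s:bijection}, which is not needed for that proof, we read
off the bijection of Lam and Shimozono from the same sum.

\section{Affine permutations and their Stanley functions}

\subsection{Affine permutations}
Fix $n\ge2$. For integers $p\not\equiv q \pmod n$, let
$t_{p,q}=t_{q,p}$ be the permutation of $\Z$ which exchanges $p+kn$
with $q+kn$ for every $k\in\Z$ and fixes all other integers. The
affine symmetric group $\W$ is generated by the elements
$s_i=t_{i,i+1}$, $i\in\Z/n\Z$, and it contains every $t_{p,q}$.
Products are compositions of functions. Each $y\in\W$ commutes with
translation by $n$, so
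\begin{equation}\label{e:conj}
y\,t_{p,q}\,y^{-1}=t_{y(p),y(q)}.
\end{equation}
The length $\ell(w)$ is the least number of generators with product
$w$, and a word for $w$ of that length is \emph{reduced}. The sets of
\emph{right} and \emph{left $r$-covers} of $v$ are
\begin{align*}
\Psi_r^+(v)&=\{vt_{r,s}\mid s>r,\ \ell(vt_{r,s})=\ell(v)+1\},\\
\Psi_r^-(v)&=\{vt_{r,s}\mid s<r,\ \ell(vt_{r,s})=\ell(v)+1\}.
\end{align*}
Whenever we write $t_{r,s}$ it is understood that
$s\not\equiv r\pmod n$.

Let $\chi(P)$ be $1$ or $0$ according as $P$ is true or false, and
define the \emph{crossing number}
\[
\eps_w(p,q)=\chi(p<q)-\chi\bigl(w(p)<w(q)\bigr).
\]
If it is nonzero we say that $w$ \emph{inverts} $p$ and $q$. Its value
is then $+1$ for $q>p$ and $-1$ for $q<p$.

\subsection{Cyclically decreasing factors}
A word with letters in $\Z/n\Z$ is \emph{cyclically decreasing} if it
has no repeated letter and $i+1$ stands to the left of $i$ whenever
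both occur. The product of the corresponding generators is also called
cyclically decreasing. Write $C_m$ for the finite set of cyclically
decreasing elements of length $m$.

We describe these elements as functions. A \emph{cut set} is a
nonempty set $S\subseteq\Z$ with $S+n=S$, and $|S|$ denotes its number
of residue classes modulo $n$. For $p\in S$, let $p^-$ and $p^+$ be the
preceding and following elements of $S$. The \emph{blocks}
$[p,p^+-1]$, $p\in S$, partition $\Z$ and have size at most $n$. Let
$c_S$ be the permutation which rotates each block:
\begin{equation}\label{e:cS}
c_S(p)=\begin{cases}p^+-1&\text{if }p\in S,\\
p-1&\text{if }p\notin S.\end{cases}
\end{equation}

\begin{lem}\label{l:cut}
Cyclically decreasing words are reduced, and $S\mapsto c_S$ is a
bijection from the cut sets with $|S|=n-m$ onto $C_m$.
\end{lem}
\begin{proof}
The letter sets of cyclically decreasing words are exactly the proper
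subsets $A$ of $\Z/n\Z$. These correspond to cut sets by
$S=\{p\mid p-1\notin A\}$, with $|A|=n-|S|$. The block $[p,p^+-1]$
accounts for the letters $p,\dots,p^+-2$, and generators from
different blocks modulo $n$ have disjoint supports. So any cyclically
decreasing word on $A$ represents the product, over the blocks modulo
$n$, of the rotations $s_{p^+-2}\dotsm s_{p+1}s_p$. This product is
$c_S$, and it determines $S=\{p\mid c_S(p)\ge p\}$.

If $i\in A$ then $c_S(i+1)=i$. Since $s_i$ is the only generator not
preserving $\Z_{\le i}$, it occurs in every word for $c_S$. Hence
$\ell(c_S)=|A|$.
\end{proof}

Let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a sequence of nonnegative
integers. An \emph{$\alpha$-factorization} of $w$ is a tuple
$(c_1,\dots,c_k)\in C_{\alpha_1}\times\dots\times C_{\alpha_k}$ with
$c_1\dotsm c_k=w$. It is an \emph{$\alpha$-decomposition} if moreover
$\ell(w)=\alpha_1+\dots+\alpha_k$.

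\begin{defi}[\cite{Lam}]
The \emph{affine Stanley symmetric function} $\tF_w$ is the power
series in $x_1,x_2,\dots$ whose coefficient of $x^\alpha$ is the number
of $\alpha$-decompositions of $w$.
\end{defi}

\section{The affine Garsia-Little formula}\label{s:formula}

We now prove the main theorem of Lam and
Shimozono~\cite[Theorem 7]{LSh}.

\begin{thm}\label{t:main}
Let $v\in\W$ and $r\in\Z$. Then
\[
\sum_{u\in\Psi_r^-(v)}\tF_u=\sum_{w\in\Psi_r^+(v)}\tF_w.
\]
\end{thm}

\subsection{One factor}
The cancellation behind Theorem~\ref{t:main} is that a point of a cut
set has one neighbor on each side.

\begin{lem}\label{l:one}
Fix $z\in\W$, $p\in\Z$ and $m\ge0$, and consider the pairs $(c,q)$ with
$c=zt_{p,q}\in C_m$. Either all of the numbers $\eps_c(p,q)$ vanish, or
one is $+1$, one is $-1$ and the others vanish. In particular their
sum is zero.
\end{lem}
\begin{proof}
By \eqref{e:cS}, $c_S$ inverts $a<b$ exactly when $a\in S$ and $b$ lies
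in the block of $a$. Exchanging the values at $a$ and $b$ then cuts
this block at $b$:
\begin{equation}\label{e:split}
c_S\,t_{a,b}=c_T,\qquad T=S\cup(b+n\Z).
\end{equation}
Here $|T|=|S|+1\ge2$, and $a,b$ are consecutive in $T$. Conversely, if
$a<b$ are consecutive in a cut set $T$ with $|T|\ge2$, then
$a\not\equiv b\pmod n$, and so they arise in this way from
$S=T\setminus(b+n\Z)$.

Thus, by Lemma~\ref{l:cut}, there is no nonzero term unless $z=c_T$
with $|T|=n-m+1\ge2$ and $p\in T$. In that case the nonzero terms come
from the two neighbors of $p$ in $T$: the neighbor $q=p^+$ gives $+1$
and $q=p^-$ gives $-1$.
\end{proof}

\subsection{Several factors}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both sides are homogeneous of degree $\ell(v)+1$, so fix
$\alpha=(\alpha_1,\dots,\alpha_k)$ with this sum. Let $\D$ be the set
of all $(c_1,\dots,c_k;s)$ such that $(c_1,\dots,c_k)$ is an
$\alpha$-factorization of $w=vt_{r,s}$. This set is finite, since the
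factors determine $s=v^{-1}w(r)$. We evaluate
\[
E=\sum_{\D}\eps_w(r,s)
\]
in two ways.

First, $w$ inverts $r$ and $s$ if and only if $\ell(w)>\ell(v)$. This
is the standard Lemma~\ref{l:length}, proved in
Section~\ref{s:length}. Since
$\ell(w)\le\alpha_1+\dots+\alpha_k=\ell(v)+1$, the nonzero terms of $E$
are those with $\ell(w)=\ell(v)+1$. These are the
$\alpha$-decompositions of right $r$-covers, counted with $+1$, and of
left $r$-covers, counted with $-1$. So $E$ is the coefficient of
$x^\alpha$ in
$\sum_{w\in\Psi_r^+(v)}\tF_w-\sum_{u\in\Psi_r^-(v)}\tF_u$.

Second, put $y_j=c_{j+1}\dotsm c_k$, so that $y_k=1$ and $y_0=w$. The
numbers
\[
e_j=\eps_{c_j}\bigl(y_j(r),y_j(s)\bigr)
=\chi\bigl(y_j(r)<y_j(s)\bigr)-\chi\bigl(y_{j-1}(r)<y_{j-1}(s)\bigr)
\]
telescope:
\begin{equation}\label{e:telescope}
\eps_w(r,s)=e_1+\dots+e_k.
\end{equation}
Hence $E=\sum_j\sum_{\D}e_j$. Fix $j$ and all the factors other than
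$c_j$. This fixes
\[
p=y_j(r)\qquad\text{and}\qquad
z=(c_1\dotsm c_{j-1})^{-1}\,v\,y_j^{-1}.
\]
Change variables from $s$ to $q=y_j(s)$. By \eqref{e:conj}, the
condition $c_1\dotsm c_k=vt_{r,s}$ becomes $c_j=zt_{p,q}$, while
$e_j=\eps_{c_j}(p,q)$. By Lemma~\ref{l:one} these terms add up to zero.
Therefore $E=0$.
\end{proof}

\begin{example}\label{x:small}
Take $n=3$, $v=s_1$, $r=1$ and $\alpha=(1,1)$. The set $\D$ has five
elements. For $(s_0,s_0;2)$ and $(s_2,s_2;2)$ both $e_1$ and $e_2$
vanish. The other three are as follows.
\[
\begin{array}{|c|r|r|r|}\hline
(c_1,c_2;s)&e_1&e_2&\eps_w(r,s)\\ \hline
(s_2,s_1;3)&1&0&1\\ \hline
(s_1,s_1;2)&-1&1&0\\ \hline
(s_1,s_0;0)&0&-1&-1\\ \hline
\end{array}
\]
The row sums detect the right cover $s_2s_1$ and the left cover
$s_1s_0$. Including the non-reduced middle row makes the columns $e_1$
and $e_2$ sum to zero.
\end{example}

\begin{remark}
The second evaluation of $E$ did not use the value of
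$\alpha_1+\dots+\alpha_k$. So if $N_\alpha(w)$ counts all
$\alpha$-factorizations of $w$, then for every $\alpha$, $v$ and $r$ we
have
\[
\sum_{s<r,\ v(s)<v(r)}N_\alpha(vt_{r,s})
=\sum_{s>r,\ v(s)>v(r)}N_\alpha(vt_{r,s}).
\]
\end{remark}

\begin{remark}\label{r:nilHecke}
For comparison we recall the route through~\cite{Lam2}. One constructs
the affine nilHecke ring and shows that its elements $A_w$ form a basis
over a polynomial ring. This allows one to define the map $\phi_0$
which evaluates coefficients at zero. The commutation formula
of~\cite{KK} expresses $\phi_0(A_w\lambda)$, for a weight $\lambda$, as
a sum over the elements covered by $w$. Lam shows that the nilCoxeter
elements $a$ with $\phi_0(af)=\phi_0(f)a$ for all polynomials $f$ form
a subalgebra, and that it contains $h_m=\sum_{c\in C_m}A_c$.
Theorem~\ref{t:main} is then obtained from the coefficient of $A_v$ in
$\phi_0(h_{\alpha_1}\dotsm h_{\alpha_k}\lambda)=0$, for a suitable
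$\lambda$.

The statement about $h_m$ corresponds to Lemma~\ref{l:one}. The ring,
its basis theorem, the commutation formula and the subalgebra are
replaced above by \eqref{e:telescope} and Lemma~\ref{l:length}.
Equation \eqref{e:telescope} is itself classical: it is the cocycle
property of inversion sets, which also governs the commutation of group
elements with weights in the graded Hecke algebra~\cite{Lus}.
\end{remark}

\section{Recovering the affine Little bijection}\label{s:bijection}

Keep the notation of the proof of Theorem~\ref{t:main}. Following the
cancellations, in the manner of Garsia and Milne~\cite{GM}, makes that
proof bijective. Each time Lemma~\ref{l:one} cancels a term $e_j=+1$
against a term $e_j=-1$, draw an arrow from the element of $\D$ giving
the first term to the element giving the second.

\begin{thm}\label{t:bijection}
Following arrows for as long as possible is a bijection from the
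$\alpha$-decompositions of elements of $\Psi_r^+(v)$ to the
$\alpha$-decompositions of elements of $\Psi_r^-(v)$.
\end{thm}
\begin{proof}
An element of $\D$ has one outgoing arrow for each $j$ with $e_j=+1$
and one incoming arrow for each $j$ with $e_j=-1$. If $e_j\ne0$, then
replacing $c_j$ by $c_jt_{y_j(r),y_j(s)}$ shortens this factor, by
\eqref{e:split}, and multiplies the whole product on the right by
$t_{r,s}$. Doing this at three indices, from left to right, would give
a word for $wt_{r,s}^3=v$ with $\ell(v)-2$ letters. So at most two of
the $e_j$ are nonzero. If two are, their signs are opposite by
\eqref{e:telescope}.

Thus every vertex has at most one incoming and at most one outgoing
arrow, and the finite graph $\D$ consists of directed paths, directed
cycles and isolated vertices. By \eqref{e:telescope} the paths begin at
the vertices with $\eps_w(r,s)=+1$ and end at those with
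$\eps_w(r,s)=-1$. The first evaluation of $E$ identified these with
the two sets in the statement.
\end{proof}

In Example~\ref{x:small} there is one path, and it runs down the table.

\begin{remark}
In the notation of Lemma~\ref{l:one}, an arrow changes the cut set of
one factor from $T\setminus(p^++n\Z)$ to $T\setminus(p+n\Z)$. In terms
of letters, it takes $i=p^+-1$, whose removal leaves a reduced word for
$v$, and trades it for the first of $i-1,i-2,\dots$ missing from that
factor. If the result is not reduced, the next arrow does the same with
a removable letter in another factor. These are the steps of
\cite[Algorithm 13]{LSh}, so Theorem~\ref{t:bijection} recovers
\cite[Theorem 14]{LSh}.
\end{remark}

\section{A lemma on lengths}\label{s:length}

It remains to prove the following standard fact; compare
\cite[\S5.7]{Hum}.

\begin{lem}\label{l:length}
Let $w\in\W$ and $p\not\equiv q\pmod n$. Then $w$ inverts $p$ and $q$
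if and only if $\ell(wt_{p,q})<\ell(w)$.
\end{lem}
\begin{proof}
Suppose that $w$ inverts $p$ and $q$, and apply the letters of a
reduced word for $w$ to $p$ and $q$, starting from the right. Some
letter changes their order. Split the word there as $w=gs_iy$, so that
$s_i$ inverts $y(p)$ and $y(q)$. The only pairs inverted by $s_i$ are
the pairs it exchanges, whence $s_i=t_{y(p),y(q)}$. By \eqref{e:conj}
we get $wt_{p,q}=gy$, which is shorter than $w$.

If $w$ does not invert $p$ and $q$, then $wt_{p,q}$ does, and the first
case gives $\ell(w)<\ell(wt_{p,q})$.
\end{proof}

\end{document}
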